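\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cc}{\mathsf c}
\newcommand{\D}{\mathcal D}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bb}{\mathbf b}
\newcommand{\sB}{\mathsf B}
\newcommand{\sw}{\mathsf w}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\LN}{LN}
\DeclareMathOperator{\Attn}{Attn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Lip}{Lip}

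\title{\bf Sharp Rates in the Stochastic Scaling Limit\\ of Deep Transformers of Arbitrary Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tokens of a randomly initialized transformer with $L$ layers and MLP blocks of width $m$ approximate an interacting diffusion with common noise. Agazzi, Bruno, Mosig Garc\'ia, Saviozzi and Romito bound the mean-square pathwise error by $\log L/L+1/m$ for a fixed number $N$ of tokens. Under the same hypotheses we replace $1/m$ by $\mathrm{polylog}(mL)/(mL)$, so that the width need not grow. The new bound has the exact order once $m$ exceeds a power of $\log L$, and it is optimal up to logarithms for every $m\ge1$. For the usual analytic activations it holds uniformly in $N$. For ReLU this fails: when the embedding dimension is $d\ge7$, the worst error over all contexts is $1/L+(mL)^{-3/(d-1)}$ up to logarithms. Over the class of Lipschitz activations, and for $d\ge5$, the sharp exponent is $2/(d-1)$.
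\end{abstract}

\section{Introduction}

When depth is read as time, the tokens of a transformer \cite{vaswani} form a system of particles that interact through attention \cite{sander,glpr}. Random initialization adds a noise that all the particles share. This was shown for random attention weights in \cite{fedorov,koubbi}, and for random MultiLayer Perceptron (MLP) blocks by Agazzi, Bruno, Mosig Garc\'ia, Saviozzi and Romito \cite{abmsr}. The main theorem of \cite{abmsr} is a pathwise error bound between the finite network and the limiting diffusion.

That bound is obtained by comparing each MLP with a Gaussian field, one layer at a time. It therefore tends to zero only if the width diverges. Its constant also depends on the number of tokens, unless the activation is smooth and one accepts a slower rate.

In this paper we couple many layers at once. The error caused by finite width is then governed by the total number of neurons in the network, and we obtain convergence at any width, uniformly in the number of tokens, for every Lipschitz activation. We also prove lower bounds. Up to logarithms, they match the upper bounds for any fixed number of tokens, and for long contexts in all but a few small dimensions.

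\subsection{Setup and notation}

\subsubsection{The architecture}
We use the model of \cite{abmsr}. Fix $d\ge2$ and $T>0$. For depth $L$ and width $m$, put
\[
h:=T/L,\qquad t_\ell:=\ell h,\qquad n:=mL .
\]
Starting from $\bx_0=(x_0^1,\dots,x_0^N)\in(\Sp)^N$, the tokens are updated for $0\le\ell<L$ by
\begin{equation}\label{e:net}
X^i_{\ell+1/2}=\LN\big(X^i_\ell+h\Attn(\mu_{X_\ell},X^i_\ell)\big),\qquad
X^i_{\ell+1}=\LN\big(X^i_{\ell+1/2}+\sqrt h\,G^m_\ell(X^i_{\ell+1/2})\big).
\end{equation}
Here $\LN(v)=v/|v|$, with $\LN(0)$ any unit vector, and $\mu_{\bx}=\frac1N\sum_i\delta_{x^i}$. For fixed matrices $\mathsf Q,\mathsf K,\mathsf V$ and a Lipschitz activation $\varphi$, the two blocks are
\[
\Attn(\mu,x)=\frac{\int e^{\langle\mathsf Qx,\mathsf Ky\rangle}\,\mathsf Vy\,d\mu(y)}{\int e^{\langle\mathsf Qx,\mathsf Ky\rangle}\,d\mu(y)},\qquad
G^m_\ell(x)=\frac1{\sqrt m}W^\ell\varphi\Big(\frac{U^\ell x}{\sqrt d}+b_U^\ell\Big)+b_W^\ell .
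\]

\subsubsection{Initialization}
All MLP parameters are independent centered Gaussians. The entries of $W^\ell\in\R^{d\times m}$ and $U^\ell\in\R^{m\times d}$ have variance $1$, and those of $b_U^\ell$ and $b_W^\ell$ have variances $\sigma_U^2,\sigma_W^2\ge0$. A \emph{neuron} is a pair $\xi=(u,u_0)$ made of a row of $U^\ell$ and the corresponding entry of $b_U^\ell$. We write $\gamma$ for its law and $g(\xi,x)=\langle u,x\rangle/\sqrt d+u_0$ for its pre-activation. For every $m$, the field $G_\ell^m$ has covariance $\mathcal K(x,y)I_d$, where
\[
\mathcal K(x,y)=\int\varphi(g(\xi,x))\,\varphi(g(\xi,y))\,d\gamma(\xi)+\sigma_W^2 .
\]
On the sphere $\kappa:=\mathcal K(x,x)$ is constant, and as in \cite{abmsr} we assume $\kappa>0$.

\subsection{Stochastic scaling limit}

Write $\mathcal K(x,y)=\sum_k\sigma_k(x)\sigma_k(y)$ and $P_x=I-xx^\top$. The limit found in \cite{abmsr} is the $(\Sp)^N$-valued solution of
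\begin{equation}\label{e:sde}
d\bar X^i_t=\Big(P_{\bar X^i_t}\Attn(\mu_{\bar X_t},\bar X^i_t)-\kappa\frac{d-1}2\bar X^i_t\Big)dt+\sum_k\sigma_k(\bar X^i_t)P_{\bar X^i_t}\,dB^k_t,\qquad \bar X_0=\bx_0,
\end{equation}
where the $B^k$ are independent Brownian motions in $\R^d$. We study
\[
\D_{m,L}(\bx_0):=\inf_\Gamma\ \E_\Gamma\Big[\sup_{0\le t\le T}\frac1N\sum_{i=1}^N\big|X^i_{\lfloor t/h\rfloor}-\bar X^i_t\big|^2\Big],
\]
the infimum being over all couplings $\Gamma$ of $(G^m_\ell)_\ell$ and $(B^k)_k$. Theorem~1.1 and Proposition~2.1 of \cite{abmsr} state that
\begin{equation}\label{e:old}
\D_{m,L}(\bx_0)\le\cc_N\Big(\frac{\log L}L+\frac1m\Big),\qquad\text{and}\qquad
\D_{m,L}(\bx_0)\le\cc\Big(\frac{\log L}L+\frac1{m^{1/4}}\Big)\quad\text{for smooth }\varphi .
\end{equation}
Here and below, $\cc$ does not depend on $N$, $m$, $L$ or $\bx_0$.

\subsubsection{Finite $N$ setting}

\begin{theorem}\label{t:main}
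There is an absolute constant $a$ such that, for every Lipschitz activation, all $N,m,L\ge1$ and all $\bx_0\in(\Sp)^N$,
\[
\frac1\cc\,\frac{\log2L}L\ \le\ \D_{m,L}(\bx_0)\ \le\ \cc\Big(\frac{\log2L}L+\frac{(N\log(2mL))^a}{mL}\Big).
\]
\end{theorem}

Since $\log^a(2mL)\le\cc(m+\log^a2L)$, this contains the first bound in \eqref{e:old}. For fixed $N$ it shows that the error is exactly of order $\log L/L$ as soon as $m\ge\log^a2L$, whereas \eqref{e:old} needs $m$ of order $L/\log L$. Even one neuron per layer gives the optimal rate up to logarithms.

\begin{remark}[Very narrow networks]
Some extra logarithm is necessary. Take ReLU and $N=m=1$. The lengths of the tangential parts of $G^1_\ell(X_{\ell+1/2})$ are i.i.d., and each exceeds $z\ge1$ with probability at least $e^{-\cc z}$. Moreover, $|\LN(y+w)-y|\ge|P_yw|/(1+|w|)$ for $y\in\Sp$, and $\max_\ell\sqrt h\,|G^1_\ell(X_{\ell+1/2})|\to0$ in probability. For large $L$, the chain \eqref{e:net} therefore makes a jump of size at least $\cc^{-1}\sqrt h\log L$ with probability at least $1/2$. As $\bar X$ is continuous, $\D_{1,L}\ge\cc^{-1}\log^2L/L$.
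\end{remark}

\paragraph{Related works.}
For ResNets in the deterministic scaling, Chizat \cite{chizat} showed that the product of depth and width acts as an effective width. In the diffusive scaling, Gaussianity produced by depth alone appears in \cite{fedorov}, as convergence in law, and in \cite{koubbi}, with an error bound for smooth test functions at a fixed time. Both papers treat attention-only models, and \cite{koubbi} anticipates an extension to MLP blocks. Pathwise diffusion approximations with small polynomial rates are known for much more general driving sequences \cite{kifer,frizkifer}. Our coupling follows the dyadic idea of Koml\'os, Major and Tusn\'ady \cite{kmt}. It was applied to numerical schemes by Davie \cite{davie}, under a nondegeneracy condition, and by Cl\'ement and Gloter \cite{cg} in dimension one. In \eqref{e:sde} the noise is infinite-dimensional, the coefficients are only Lipschitz, and the diffusion matrix degenerates when tokens cluster.

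\subsubsection{Large $N$ setting}

Let $\D^*_{m,L}$ be the supremum of $\D_{m,L}(\bx_0)$ over all $N$ and all $\bx_0\in(\Sp)^N$.

\begin{theorem}\label{t:unif}
For all $m,L\ge1$ we have $\D^*_{m,L}\le\cc\,(L^{-1}\log2L+\varepsilon_n)$, where $n=mL$ and $\varepsilon_n$ is as follows.
\begin{enumerate}[(i)]
\item For every Lipschitz activation, $\varepsilon_n=n^{-\min\{1/2,\,2/(d-1)\}}\log^32n$.
\item For ReLU, $\varepsilon_n=n^{-\min\{1/2,\,3/(d-1)\}}\log^32n$.
\item If $\varphi$ is smooth and each derivative grows at most polynomially, $\varepsilon_n=\cc_\epsilon n^{-1+\epsilon}$ for any $\epsilon>0$.
\item If $\varphi$ extends holomorphically, with at most polynomial growth, to a strip around $\R$, then $\varepsilon_n=n^{-1}\log^{2ad}2n$. This covers tanh, sigmoid, SiLU and GELU.
\end{enumerate}
In (i), the constant depends on $\varphi$ only through bounds on $|\varphi(0)|$ and $\Lip(\varphi)$.
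\end{theorem}

The exponents in (i) and (ii) deteriorate with the dimension. This cannot be avoided.

\begin{theorem}\label{t:lower}
For ReLU and all $m,L\ge1$,
\[
\D^*_{m,L}\ge\frac1\cc\Big(\frac{\log2L}L+(n\log2n)^{-3/(d-1)}\Big).
\]
For each $n$ there is also an activation with $|\varphi(0)|\le1$ and $\Lip(\varphi)\le2$ for which this holds with exponent $2/(d-1)$, and with $\cc$ independent of $n$. In both cases $N\le\cc\,n\log2n$ tokens suffice.
\end{theorem}

Up to logarithms, the two theorems determine $\D^*_{m,L}$ for the analytic activations in (iv), for ReLU when $d\ge7$, and in the worst case over Lipschitz activations when $d\ge5$. Taking $m=L$ shows that, for ReLU and $d\ge8$, the first constant in \eqref{e:old} cannot be independent of $N$. We do not determine the exponents in (i) and (ii) in the remaining dimensions, nor the best powers of the logarithms.

Now let the initial tokens be i.i.d.\ with law $\mu_0$, and let $\mu_t$ solve the stochastic PDE of \cite{abmsr} associated with \eqref{e:sde}. By \cite[Proposition~1.2]{abmsr}, $\E\sup_t\mathcal W_2^2(\mu_{\bar X_t},\mu_t)\le\cc\,r_d(N)$, where $r_d(N)$ equals $N^{-1/2}$, $N^{-1/2}\log(1+N)$ or $N^{-2/d}$ for $d<4$, $d=4$ or $d>4$. Applying Theorem~\ref{t:unif} conditionally on $\bx_0$ and using the triangle inequality gives the following.

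\begin{corollary}
For every Lipschitz activation there is a coupling under which
\[
\E\sup_{t\le T}\mathcal W_2^2\big(\mu_{X_{\lfloor t/h\rfloor}},\mu_t\big)\le\cc\Big(\frac{\log2L}L+\varepsilon_n+r_d(N)\Big).
\]
The right-hand side tends to zero as $N,L\to\infty$ in any manner, uniformly in $m\ge1$.
\end{corollary}

\paragraph{Related works.}
Gaussian approximation of a single random network in function space is studied in \cite{ems,klukowski,favaro}, and the rate $m^{-1/4}$ in \eqref{e:old} comes from \cite{favaro}. Our proof of (i) and (ii) adds independent Gaussian noise to complete a conditional covariance. This is a standard device in martingale couplings, see for example \cite{cmu}. We carry it out through a matrix version of Lindley's queueing recursion \cite{lindley}.

\subsection{Structure of the paper and notation}

Section~\ref{s:red} removes the normalization. Section~\ref{s:kmt} proves the upper bound in Theorem~\ref{t:main} and parts (iii) and (iv) of Theorem~\ref{t:unif}. Parts (i) and (ii) are proved in Section~\ref{s:buf}, and the lower bounds in Section~\ref{s:low}. Three technical lemmas are proved in Appendix~\ref{app}.

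The constant $\cc$ may change between occurrences and may depend on $T,d,\varphi,\sigma_U,\sigma_W,\mathsf Q,\mathsf K,\mathsf V$. We regard $H=(\R^d)^N$ as a Hilbert space with $\|\bx\|^2=\frac1N\sum_i|x^i|^2$. For an operator, $\|\cdot\|$ is the Hilbert--Schmidt norm and $\top$ the adjoint. Negative powers are pseudo-inverses, and projections are orthogonal. We put $\jx=1+|\xi|$ and $\|Z\|_p=(\E\|Z\|^p)^{1/p}$. For a process written without its time argument, $\|Z\|_p$ is the $L^p$ norm of $\sup_t\|Z_t\|$. We use the Burkholder--Davis--Gundy (BDG) inequality for continuous Hilbert-valued martingales with its dimension-free constant $O(\sqrt p)$, $p\ge2$.

\section{Reduction to an Euler chain}\label{s:red}

\subsection{Proof strategy}

Given its neurons, an MLP block is a Gaussian field whose covariance is an empirical average. Up to an error $1/L$, the network is thus a diffusion whose covariance oscillates rapidly around that of \eqref{e:sde}. We treat these oscillations in two ways.

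\begin{enumerate}[(i)]
\item \emph{Merging blocks of layers.} We repeatedly pool the neurons of two adjacent blocks. A pooled block of duration $s$ has $k=ns/T$ neurons, so pooling changes the noise by a relative amount $k^{-1/2}$. We couple the noises so that their first-order effects agree at the end of the block. The remaining error is of order $sk^{-1/2}$ and nearly centered, and it accumulates to $n^{-1/2}$ over the $T/s$ blocks.
\item \emph{Storing excess noise.} We feed the noise of the network into a Gaussian buffer and withdraw exactly the noise that \eqref{e:sde} requires. The buffer is indexed by the tokens, so its size is controlled by the regularity of a token's position as a function of its starting point. This gives bounds that do not involve $N$.
\end{enumerate}

\subsection{Noise structure}

Let $\varrho$ be a smooth cutoff equal to $1$ on $B(0,2)$ and supported in $B(0,3)$, and let $\pi$ be the nearest-point map onto the unit ball. For $x\in\R^d$ set
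\[
b(\mu,x)=\varrho(x)\Big(P_x\Attn(\pi_\#\mu,x)-\kappa\tfrac{d-1}2x\Big),\qquad
\Sigma(\xi,x)=\varrho(x)P_x\big[\varphi(g(\xi,x))I_d,\ \sigma_WI_d\big]\in\R^{d\times2d}.
\]
The drift $b$ is bounded in $C^2$ as a function of $x$, uniformly in $\mu$, and it is Lipschitz in $\mu$ for $\mathcal W_2$. These are the only properties of attention that we use. They make $\bb(\bx):=(b(\mu_\bx,x^i))_i$ bounded and Lipschitz on $H$, uniformly in $N$. The stacked operator $\Sigma(\xi,\bx):=(\Sigma(\xi,x^i))_i:\R^{2d}\to H$ is bounded and Lipschitz in $\bx$, with constant $\cc\jx$.

Define $S(x)f=\int\Sigma(\xi,x)f(\xi)\,d\gamma(\xi)$ for $f\in L^2(\gamma;\R^{2d})$, and likewise $S(\bx)$. If $\sB$ is a cylindrical Brownian motion on that space, the equation
\begin{equation}\label{e:cyl}
d\bar X_t=\bb(\bar X_t)\,dt+S(\bar X_t)\,d\sB_t,\qquad\bar X_0=\bx_0,
\end{equation}
has the same generator on $(\Sp)^N$ as \eqref{e:sde}, so its solution has the same law. A coupling of the two paths lifts to a coupling of the weights and the Brownian motions, by sampling each conditionally on its path. Hence $\D_{m,L}$ depends only on the two laws, and we may work with \eqref{e:cyl}.

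Write $b_W^\ell=\sigma_Wm^{-1/2}\sum_{j\le m}w'_{\ell,j}$ with independent standard Gaussian vectors $w'_{\ell,j}$. Let $w_{\ell,j}\in\R^{2d}$ consist of the $j$th column of $W^\ell$ followed by $w'_{\ell,j}$, and let $\xi_{\ell,j}$ be the $j$th neuron of layer $\ell$. Then
\[
\Delta_\ell(\bx):=\sqrt{h/m}\,\sum_{j=1}^m\Sigma(\xi_{\ell,j},\bx)\,w_{\ell,j}
\]
has components $\sqrt h\,P_{x^i}G^m_\ell(x^i)$ when $\bx\in(\Sp)^N$. The \emph{Euler chain} is
\[
\hat X_{\ell+1}=\hat X_\ell+h\bb(\hat X_\ell)+\Delta_\ell(\hat X_\ell),\qquad\hat X_0=\bx_0 .
\]

\subsection{Stability and removal of the normalization}

We sum local errors as in Milstein's mean-square convergence theorem \cite{milstein}. Suppose $e_1,\dots,e_q$ is an adapted sequence with $\|e_l\|_2\le\epsilon$, whose conditional means given the past have $L^2$ norm at most $\epsilon'$. Doob's inequality gives
\begin{equation}\label{e:sum}
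\E\max_{j\le q}\Big\|\sum_{l\le j}e_l\Big\|^2\le8q\,\epsilon^2+2q^2\epsilon'^2 .
\end{equation}
For example, It\^o's isometry shows that the Euler remainders of \eqref{e:cyl},
\begin{equation}\label{e:euler}
\bar e_\ell:=\bar X_{t_{\ell+1}}-\bar X_{t_\ell}-h\bb(\bar X_{t_\ell})-\bar\Delta_\ell,\qquad
\bar\Delta_\ell:=S(\bar X_{t_\ell})(\sB_{t_{\ell+1}}-\sB_{t_\ell}),
\end{equation}
satisfy these hypotheses with $\epsilon=\cc h$ and $\epsilon'=\cc h^{3/2}$. For them the bound \eqref{e:sum} is $\cc/L$.

\begin{lemma}\label{l:stab}
Let $(\mathcal F_\ell)$ be a filtration such that $(\xi_{\ell,j},w_{\ell,j})_j$ is $\mathcal F_{\ell+1}$-measurable and independent of $\mathcal F_\ell$. For an adapted sequence $Y$, define its residual $R_\ell=Y_\ell-\bx_0-\sum_{l<\ell}(h\bb(Y_l)+\Delta_l(Y_l))$. Then
\[
\E\max_\ell\|Y_\ell-\hat X_\ell\|^2\le\cc\,\E\max_\ell\|R_\ell\|^2 .
\]
\end{lemma}

\begin{proof}
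The terms $\Delta_l(Y_l)-\Delta_l(\hat X_l)$ are martingale differences with conditional variance at most $\cc h\|Y_l-\hat X_l\|^2$, and $\bb$ is Lipschitz. Apply Doob's inequality and the discrete Gr\"onwall lemma.
\end{proof}

Let $\sw$ be the $2$-Wasserstein distance between laws on $H^{L+1}$, for the norm $\max_\ell\|\cdot\|$. Continuous-time processes are sampled at $t_0,\dots,t_L$.

\begin{lemma}\label{l:red}
We have $\E\max_\ell\|X_\ell-\hat X_\ell\|^2\le\cc/L$ and $\D_{m,L}(\bx_0)\le\cc\,\big(\sw(\hat X,\bar X)^2+L^{-1}\log2L\big)$.
\end{lemma}

\begin{proof}
We expand the normalization as in \cite{abmsr}. For $y\in\Sp$ and all $w\in\R^d$,
\[
\LN(y+w)=y+P_yw-\langle y,w\rangle P_yw-\tfrac12|P_yw|^2y+O(|w|^3).
\]
This is Taylor's formula for $|w|\le1/2$, and it is trivial otherwise. Put $x=X^i_\ell$ and $y=X^i_{\ell+1/2}$, so that $y=x+hP_x\Attn(\mu_{X_\ell},x)+O(h^2)$. Given the past, $G^m_\ell(y)$ is centered, with covariance $\kappa I$ and bounded moments, and $\E|P_yG^m_\ell(y)-P_xG^m_\ell(x)|^2\le\cc h^2$. With $w=\sqrt h\,G^m_\ell(y)$, the two quadratic terms have conditional means $0$ and $-h\kappa\frac{d-1}2y$. The increments of the residual of $X$ therefore satisfy the hypotheses of \eqref{e:sum} with $\epsilon=\cc h$ and $\epsilon'=\cc h^{3/2}$. Lemma~\ref{l:stab} gives the first claim.

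By BDG, the oscillation of $\bar X$ over one step has $L^p$ norm at most $\cc\sqrt{ph}$. Taking $p=2+\log L$, the largest of the $L$ oscillations has second moment at most $\cc h\log2L$. The second claim follows from the triangle inequality.
\end{proof}

\section{Deep limit at arbitrary width}\label{s:kmt}

Put $\lambda=4+\log n$. We prove a statement in which a rank takes the place of $N$.

\begin{proposition}\label{p:kmt}
Suppose that a measurable map $\Sigma'(\xi,x)\in\R^{d\times2d}$ satisfies the following, for some $r\ge1$:
\begin{enumerate}[(a)]
\item $\Sigma'(\xi,\cdot)$ is $\cc\jx$-Lipschitz, is supported in $B(0,3)$, and vanishes when $\jx^2>\cc\lambda$;
\item $\sup_x\int\|\Sigma(\xi,x)-\Sigma'(\xi,x)\|^2d\gamma(\xi)\le\cc/n$;
\item for each $\bx\in H$, the entries of $\Sigma'(\cdot,\bx)$ span a space of functions of dimension at most $r$.
\end{enumerate}
Then $\sw(\hat X,\bar X)^2\le\cc\,\big(1/L+(r\lambda)^a/n\big)$, where $a$ is an absolute constant.
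\end{proposition}

In this section and in Appendices~\ref{a:flat} and~\ref{a:root}, $A\lesssim B$ means $A\le\cc(r\lambda)^{a'}B$ for some absolute constant $a'$. We use a time $s_*\le T$ with $1/s_*\lesssim1$, which is fixed in the proof of Lemma~\ref{l:block}.

\subsection{Coupling on a single block}

Fix $\bx\in H$ and an even number $k\le n$ of neurons, grouped in pairs. Let $s=Tk/n$ and $K=2dk$, and define
\begin{equation}\label{e:F}
F(\by)=k^{-1/2}\big[\Sigma'(\xi_1,\by),\dots,\Sigma'(\xi_k,\by)\big]:\R^K\to H .
\end{equation}
For an operator $G$ defined on $\R^K$, let $|G|_\infty$ be the largest norm of its columns. By (a) and (c),
\[
\rank F(\by)\le2dr,\qquad|F(\by)|_\infty\lesssim k^{-1/2},\qquad|F(\by)-F(\by')|_\infty\lesssim k^{-1/2}\|\by-\by'\| .
\]
Independently for each pair, give the sign $+1$ to a uniformly chosen member and $-1$ to the other. Let $D$ be the diagonal $K\times K$ matrix that repeats each sign $2d$ times. A noise with covariance $I-D$ uses one half of the neurons, and a noise with covariance $I+D$ uses the other half.

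Each pair involves $4d$ coordinates. For a deterministic operator $G$ with columns $G_l$, a deterministic projection $P$ and $p\ge2$, Khintchine's inequality in Hilbert space therefore gives
\begin{equation}\label{e:khin}
\|GDP\|_p\le\cc\sqrt p\,\Big(\sum_l\|G_l\|^2P_{ll}\Big)^{1/2}\le\cc\sqrt{p\rank P}\ |G|_\infty .
\end{equation}

We will match the two noises exactly on a subspace that nearly contains the rows of $F(\bx)$. Projecting onto the row space itself could greatly increase $|G|_\infty$ when $\bx$ is nearly degenerate. The next lemma, which rests on the outlier-removal idea of Dunagan and Vempala \cite{dv}, gives a better subspace.

\begin{lemma}\label{l:flat}
There is a projection $\Pi=\Pi_0+\Pi_1$ on $\R^K$, not depending on $D$, where $\Pi_0$ is a coordinate projection and $\Pi_1$ is a projection orthogonal to it, such that
\[
\rank\Pi\lesssim1,\qquad\|F(\bx)(I-\Pi)\|\lesssim n^{-1/2},\qquad\mathbb P\big(\|\Pi_1D\Pi_1\|>\tfrac12\big)\le e^{-4\lambda^2},
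\]
and $|G\Pi|_\infty\lesssim|G|_\infty$ for every $G$.
\end{lemma}

\begin{lemma}\label{l:root}
Let $A_\pm=\Pi(I\pm D)\Pi$. There are matrices $\Gamma_\pm(\by)$, measurable in $(\by,D)$, such that $\Gamma_\pm\Gamma_\pm^\top=I\pm D$ and $\Pi\Gamma_\pm=A_\pm^{1/2}$. Moreover, for each fixed $\by$ and for $G=F(\by)$ or $G=F(\by)-F(\bx)$,
\[
\|G(\Gamma_\pm(\by)-I)\|_{4\lambda}+\|G\Pi D\Pi\|_{4\lambda}\lesssim|G|_\infty .
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}. Below, $\pm$ stands for $-$ on $[0,s/2)$ and for $+$ on $[s/2,s]$.

\begin{lemma}\label{l:block}
Let $s\le s_*$, and let $\beta$ be a standard Brownian motion in $\R^K$ independent of $D$. From $(D,\beta)$ one can construct processes $M$ and $B$ on $[0,s]$ with the following properties. In the filtration $\sigma(D,\beta|_{[0,t]})$, $M$ is a continuous martingale with covariation $(I\pm D)\,dt$. The process $B$, which is not adapted, is a standard Brownian motion. The solutions of
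\[
d\tilde X=\bb(\tilde X)\,dt+F(\tilde X)\,dM,\qquad dY=\bb(Y)\,dt+F(Y)\,dB,\qquad\tilde X_0=Y_0=\bx,
\]
satisfy
\begin{equation}\label{e:block}
\|\tilde X-Y\|_\lambda\lesssim\frac1{\sqrt n},\qquad\|\tilde X_s-Y_s\|_2\lesssim\sqrt{\frac sn},\qquad\|\E[\tilde X_s-Y_s]\|\lesssim\frac s{\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Construction.} Let $Y'$ solve $dY'=\bb(Y')dt+F(Y')d\beta$ from $\bx$, and set $dM=\Gamma_\pm(Y')\,d\beta$. Let $Z_-$ and $Z_+$ be the increments of $\Pi\beta$ over the two halves of $[0,s]$. The symmetric matrices
\[
\mathsf C=\tfrac12(A_+^{1/2}+A_-^{1/2}),\qquad\mathsf S=\tfrac12(A_+^{1/2}-A_-^{1/2})
\]
commute and satisfy $\mathsf C^2+\mathsf S^2=\Pi$. Hence $(Z_-,Z_+)\mapsto(\mathsf CZ_-+\mathsf SZ_+,\,-\mathsf SZ_-+\mathsf CZ_+)$ is an orthogonal map of $(\ran\Pi)^2$. Put $B=\beta+\eta$, where $\eta$ is continuous, starts at $0$, takes values in $\ran\Pi$, is linear on each half, and replaces $(Z_-,Z_+)$ by its image.

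This leaves $(I-\Pi)\beta$ and the two bridges of $\Pi\beta$ unchanged. Given $D$, the process $B$ is therefore a standard Brownian motion. In particular, each of $Y$ and $Y'$ is independent of $D$, so Lemma~\ref{l:root} may be applied with $\by=Y_t$ or $\by=Y'_t$. By construction,
\begin{equation}\label{e:match}
\Pi B_s=A_-^{1/2}Z_-+A_+^{1/2}Z_+=\Pi M_s .
\end{equation}
We also record that $\|Y-\bx\|_{4\lambda}=\|Y'-\bx\|_{4\lambda}\lesssim\sqrt s$ by BDG, and that $s/k=T/n$.

\smallskip\noindent\textbf{Comparing $\tilde X$ with $Y'$.} We have
\[
\tilde X_t-Y'_t=\int_0^t(\bb(\tilde X)-\bb(Y'))\,du+\int_0^t(F(\tilde X)-F(Y'))\,dM+\int_0^tF(Y')(\Gamma_\pm(Y')-I)\,d\beta .
\]
In the norm $\|\cdot\|_\lambda$, the first two terms are $\lesssim\sqrt s\,\|\tilde X-Y'\|_\lambda$, and they can be absorbed if $s_*$ is small enough. By Lemma~\ref{l:root}, the third is $\lesssim\sqrt{s/k}$. Thus $\|\tilde X-Y'\|_\lambda\lesssim n^{-1/2}$. By the same lemma, replacing the factor $F(Y')$ in the third term by $F(\bx)$ costs $\lesssim s/\sqrt k$ in $L^2$. Therefore
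\begin{equation}\label{e:loc1}
\big\|\tilde X_s-Y'_s-F(\bx)(M_s-\beta_s)\big\|_2\lesssim\sqrt{s/n}.
\end{equation}

\smallskip\noindent\textbf{Comparing $Y$ with $Y'$.} Enlarge the filtration initially by $(Z_-,Z_+)$. Both $Y$ and $Y'$ are then adapted, and the Brownian bridge formula gives
\[
d\beta=d\tilde\beta+\theta_t\,dt,\qquad\theta_t=\frac{\Pi(\beta_{t^+}-\beta_t)}{t^+-t}.
\]
Here $\tilde\beta$ is a Brownian motion in the enlarged filtration, and $t^+\in\{s/2,s\}$ is the end of the half containing $t$. As $\beta$ and $B$ are semimartingales in this filtration, the stochastic integrals defining $Y'$ and $Y$ keep their values. Hence
\begin{equation}\label{e:shift}
Y_t-Y'_t=\int_0^t(\bb(Y)-\bb(Y'))\,du+\int_0^t(F(Y)-F(Y'))\,(d\tilde\beta+\theta\,du)+\int_0^tF(Y)\,\dot\eta\,du .
\end{equation}

Let $\Theta=\Lip(F)\int_0^s|\theta_t|\,dt$. Since $\|\theta_t\|_p\le\cc\sqrt{p\rank\Pi/(t^+-t)}$, we have $\|\Theta\|_{\lambda^2}\lesssim\sqrt s$. We take $s_*$ so small that this norm is at most $1/(4e)$. The coefficients vanish outside $B(0,3)$, so $\|Y_t-Y_t'\|\le6$. From $\Theta\le\frac14+(4\Theta)^\lambda$ we obtain
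\[
\big\|\Theta\sup_t\|Y_t-Y'_t\|\big\|_\lambda\le\tfrac14\|Y-Y'\|_\lambda+6e^{-\lambda}.
\]

On $\ran\Pi$, the matrices $\mathsf C-\Pi$ and $\mathsf S$ are functions $f$ of $\Pi D\Pi$ with $|f(z)|\le|z|$. It follows that
\[
\|G\dot\eta\|\le\tfrac2s\,\|G\Pi D\Pi\|\,(|Z_-|+|Z_+|).
\]
Since $\|Z_\pm\|_{2\lambda}\lesssim\sqrt s$, H\"older's inequality and Lemma~\ref{l:root} give
\[
\|F(Y_t)\dot\eta_t\|_\lambda\lesssim(sk)^{-1/2},\qquad\|(F(Y_t)-F(\bx))\dot\eta_t\|_\lambda\lesssim k^{-1/2}.
\]
Absorbing the terms in $\bb$ and $\tilde\beta$ as before, we find $\|Y-Y'\|_\lambda\lesssim n^{-1/2}$. Now return to \eqref{e:shift} and bound the term in $\theta$ by $\|\Theta\|_4\|Y-Y'\|_4$ in $L^2$. This gives
\begin{equation}\label{e:loc2}
\big\|Y_s-Y'_s-F(\bx)(B_s-\beta_s)\big\|_2\lesssim\sqrt{s/n}.
\end{equation}
All the conditions imposed on $s_*$ are compatible with $1/s_*\lesssim1$.

\smallskip\noindent\textbf{Conclusion.} The first bound in \eqref{e:block} follows from the triangle inequality. By \eqref{e:match},
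\[
F(\bx)(M_s-B_s)=F(\bx)(I-\Pi)(M_s-B_s),
\]
which is $\lesssim\sqrt{s/n}$ in $L^2$ by Lemma~\ref{l:flat}. Together with \eqref{e:loc1} and \eqref{e:loc2}, this proves the second bound. The stochastic integrals defining $\tilde X$ and $Y$ each have mean zero, so $\E[\tilde X_s-Y_s]=\int_0^s\E[\bb(\tilde X_t)-\bb(Y_t)]\,dt$. The third bound therefore follows from the first.
\end{proof}

\subsection{Proof of Proposition~\ref{p:kmt}}

Let $J\ge0$ be the largest integer with $2^Jh\le s_*$, or $J=0$ if there is none. Add at most $L$ layers so that their number is a multiple of $2^J$. For $0\le j\le J$, divide the layers into consecutive blocks of $2^j$. Let $X^{(j)}$ start at $\bx_0$ and solve
\[
dX^{(j)}=\bb(X^{(j)})\,dt+F(X^{(j)})\,dB
\]
on each block. Here $F$ is built by \eqref{e:F} from all $2^jm$ neurons of the block, and $B$ is a standard Brownian motion independent of the neurons. Let $\bar X'$ solve \eqref{e:cyl} with the operator $S'$ built from $\Sigma'$. By (b) and Gr\"onwall's lemma, $\sw(\bar X,\bar X')^2\le\cc/n$.

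By Chebyshev's inequality, the sum of $\jx^2$ over all neurons is at most $\cc n$ outside an event of probability $\cc/n$. The processes $X^{(j)}$ and $\bar X'$ are bounded, so this event contributes at most $\cc/n$ to any squared distance between them. Outside it, $\int\Lip(F)^2dt\le\cc$ at every level. Conditionally on the neurons, Gr\"onwall's lemma thus costs only a factor $\cc$.

\smallskip\noindent\textbf{The finest level.} Use the normalized increments of $B$ as the vectors $w_{\ell,j}$. An increment of the residual of $(X^{(0)}_{t_\ell})_\ell$ has three parts. Freezing $\bb$ gives a term of $L^2$ norm at most $\cc h^{3/2}$. Freezing $F$ gives a centered term of variance at most $\cc h^2$, because $\int\jx^4d\gamma<\infty$. Replacing $\Sigma'$ by $\Sigma$ gives a centered term of variance at most $\cc h/n$. By \eqref{e:sum} and Lemma~\ref{l:stab}, $\sw(\hat X,X^{(0)})^2\le\cc/L$.

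\smallskip\noindent\textbf{Consecutive levels.} Let $1\le j\le J$ and $s=2^jh$, and condition on the neurons. Apply Lemma~\ref{l:block} on the successive blocks of level $j$, with fresh $(D,\beta)$ and with $\bx$ the current value of $Y$. Then $Y$ has the law of $X^{(j)}$. Let $X'$ start at $\bx_0$ and solve $dX'=\bb(X')dt+F(X')dM$ on the whole interval. By L\'evy's theorem, given the signs, $M$ is a Gaussian process with independent increments. Random swaps within pairs leave the neurons i.i.d., so unconditionally $X'$ has the law of $X^{(j-1)}$.

Let $\tilde X$ be restarted from $Y$ at the beginning of each block, and let $e_l$ be the value of $\tilde X-Y$ just before the end of block $l$. In the filtration generated by the successive $(D,\beta)$, both $X'$ and $\tilde X$ are adapted, and
\[
X'_t-\tilde X_t=\sum_{l\le t/s}e_l+\int_0^t(\bb(X')-\bb(\tilde X))\,du+\int_0^t(F(X')-F(\tilde X))\,dM .
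\]
There are at most $2T/s$ blocks. By \eqref{e:block} and \eqref{e:sum}, the maximum of the sum is $\lesssim n^{-1/2}$ in $L^2$, and Gr\"onwall's lemma gives $\|X'-\tilde X\|_2\lesssim n^{-1/2}$. The first bound in \eqref{e:block} and $(2L)^{1/\lambda}\le\cc$ give $\|\tilde X-Y\|_2\lesssim n^{-1/2}$ on the whole interval. Hence $\sw(X^{(j-1)},X^{(j)})\lesssim n^{-1/2}$.

\smallskip\noindent\textbf{The coarsest level.} A block of level $J$ has $k$ neurons, with $1/k\lesssim1/n$. For fixed $\by$ let $\mathsf a=S'S'^\top(\by)$, and put $\psi(\xi)=\mathsf a^{-1/2}\Sigma'(\xi,\by)$. Then $\int\psi\psi^\top d\gamma$ is the projection onto $\ran\mathsf a$, which has rank at most $2dr$. Let $\hat A$ be the average of $\psi\psi^\top$ over the neurons of the block, and let $G=\mathsf a^{1/2}\hat A^{1/2}$. Almost surely $GG^\top=FF^\top(\by)$. Since $|\sqrt z-1|\le|z-1|$,
\begin{equation}\label{e:top}
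\E\|G-\mathsf a^{1/2}\|^2\le\E\|\mathsf a^{1/2}(\hat A-I)\|^2\le\frac1k\int\|\Sigma'(\xi,\by)\|^2\|\psi(\xi)\|^2d\gamma\lesssim\frac1n .
\end{equation}
Realize $d\bar X'=\bb\,dt+\mathsf a^{1/2}dV$ independently of the neurons, with $V$ a standard Brownian motion in $H$. At $\by=\bar X'_t$ write $G=FO$ with $O$ a partial isometry, and put $dB=O\,dV+(I-OO^\top)dV'$ for an independent Brownian motion $V'$. Given the neurons, $B$ is a standard Brownian motion and $F(\bar X')dB=G\,dV$. If $X^{(J)}$ is driven by $B$, then
\[
d(X^{(J)}-\bar X')=(\bb(X^{(J)})-\bb(\bar X'))\,dt+(F(X^{(J)})-F(\bar X'))\,dB+(G-\mathsf a^{1/2})\,dV .
\]
Gr\"onwall's lemma and \eqref{e:top} give $\sw(X^{(J)},\bar X')\lesssim n^{-1/2}$. Since $J\le\cc\lambda$, the triangle inequality for $\sw$ completes the proof.\qed

\subsection{Upper bounds in Theorem~\ref{t:main} and Theorem~\ref{t:unif}(iii), (iv)}

Take $\Sigma'=\Sigma\,\mathbf 1\{\jx^2\le\cc\lambda\}$. Gaussian tails give (b) when $\cc$ is large, and (c) holds with $r=N+1$. Proposition~\ref{p:kmt} and Lemma~\ref{l:red} give the upper bound in Theorem~\ref{t:main}.

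After this truncation, $\varphi$ is evaluated only on $[-R,R]$ with $R=\cc\sqrt\lambda$. Replace it by a polynomial of degree $q$ that is within $n^{-1/2}$ of $\varphi$ in $C^1([-R,R])$. Conditions (a) and (b) still hold. Expanding the polynomial in monomials of $x$ shows that (c) holds with $r=1+\binom{q+d}d$, whatever $N$ is.

In case (iii), Jackson's theorem applied to $\varphi'$ gives a $C^1$ error at most $\cc_pR^{\cc_p}q^{-p}$ for every $p$. So $q\le\cc_{\epsilon'}n^{\epsilon'}$ suffices, for any $\epsilon'>0$. In case (iv), Bernstein's theorem gives an error at most $\cc R^{\cc}e^{-q/(\cc R)}$. So $q\le\cc\lambda^{3/2}$ suffices, and then $r\lambda\le\cc\lambda^{2d}$. Both claims follow from Proposition~\ref{p:kmt} and Lemma~\ref{l:red}.\qed

\section{Estimates uniform in the number of tokens}\label{s:buf}

\subsection{Coupling through a Gaussian buffer}

In this section $\xi\sim\gamma$ is independent of $\bar X$.

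\begin{proposition}\label{p:buf}
Let $\Pi$ be a projection on $H$ and $\Omega$ a positive definite operator on its range. Put $v=\sup_t\|\Omega^{1/2}\Pi\Sigma(\xi,\bar X_t)\|_4^2$. Then
\[
\sw(\hat X,\bar X)^2\le\cc\Big(\frac1L+\sup_{t\le T}\E\|(I-\Pi)S(\bar X_t)\|^2+\frac{v\,\|\Omega^{-1}\|\log2L}{\sqrt n}\Big).
\]
\end{proposition}

\begin{proof}
For a symmetric operator $C$ on $\ran\Pi$, put
\[
\|C\|_\Omega=\|\Omega^{1/2}C\Omega^{1/2}\|,\qquad[C]_+=\Omega^{-1/2}(\Omega^{1/2}C\Omega^{1/2})_+\Omega^{-1/2},
\]
where $(\cdot)_+$ is the spectral positive part. Then $[C]_+\succeq0$, $[C]_+\succeq C$ and $\|[C]_+\|_\Omega\le\|C\|_\Omega$.

\smallskip\noindent\textbf{Construction.} We build $\sB$ one step at a time, together with vectors $Z_\ell$ and operators $C_\ell$, starting from $Z_0=0$ and $C_0=0$. Let $\mathcal G_\ell$ be generated by $\sB|_{[0,t_\ell]}$ and the neurons of the layers before $\ell$. The vectors $w_{l,j}$ are not included. We maintain the property that $C_\ell$ is $\mathcal G_\ell$-measurable and that $Z_\ell\sim\mathcal N(0,C_\ell)$ given $\mathcal G_\ell$.

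Draw the parameters of layer $\ell$ independently of everything so far, and set
\[
\hat{\mathsf a}_\ell=\frac hm\sum_j\Pi\,\Sigma\Sigma^\top(\xi_{\ell,j},\bar X_{t_\ell})\,\Pi,\qquad
\mathsf a_\ell=h\,\Pi\,SS^\top(\bar X_{t_\ell})\,\Pi,\qquad\theta_\ell=\hat{\mathsf a}_\ell-\mathsf a_\ell,
\]
\[
C_{\ell+1}=[C_\ell+\theta_\ell]_+,\qquad E_\ell=C_{\ell+1}-C_\ell-\theta_\ell\succeq0 .
\]
Let $\eta_\ell$ be $E_\ell^{1/2}$ times a fresh standard Gaussian vector. Condition on $\mathcal G_\ell$ and on the new neurons. Then $Z_\ell+\Pi\Delta_\ell(\bar X_{t_\ell})+\eta_\ell$ has law $\mathcal N(0,C_{\ell+1}+\mathsf a_\ell)$. This is also the law of $Z_{\ell+1}+\Pi\bar\Delta_\ell$ when $Z_{\ell+1}\sim\mathcal N(0,C_{\ell+1})$ and $\sB$ is continued over $[t_\ell,t_{\ell+1}]$ by an independent Brownian path. Using fresh randomness, sample $Z_{\ell+1}$ and this path from their conditional law given that
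\begin{equation}\label{e:balance}
Z_{\ell+1}+\Pi\bar\Delta_\ell=Z_\ell+\Pi\Delta_\ell(\bar X_{t_\ell})+\eta_\ell .
\end{equation}
Given $\mathcal G_\ell$ and the new neurons, the pair then has the product law just described. This continues the induction, and it shows that $\sB$ is a cylindrical Brownian motion.

\smallskip\noindent\textbf{Size of the buffer.} The $\theta_\ell$ are martingale differences, and $\sum_\ell\E\|\theta_\ell\|_\Omega^2\le Lh^2v^2/m=T^2v^2/n$. Moreover,
\[
\|C_{\ell+1}\|_\Omega^2\le\|C_\ell\|_\Omega^2+2\langle C_\ell,\theta_\ell\rangle_\Omega+\|\theta_\ell\|_\Omega^2 .
\]
Sum this inequality and apply Davis' inequality to the middle term. For $u^2=\E\max_\ell\|C_\ell\|^2_\Omega$ we get $u^2\le\cc\,uv/\sqrt n+\cc\,v^2/n$, so $u\le\cc\,v/\sqrt n$. As $\Tr C\le\|\Omega^{-1}\|\,\|C\|_\Omega$,
\[
\big\|\max_\ell\Tr C_\ell\big\|_2\le\tau:=\cc\,v\,\|\Omega^{-1}\|/\sqrt n .
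\]
Given $\mathcal G_\ell$, the ratio $\|Z_\ell\|^2/\Tr C_\ell$, taken to be $0$ if $C_\ell=0$, is a convex combination of squared standard Gaussians. It therefore has uniform exponential tails, and the maximum of these ratios has $L^2$ norm at most $\cc\log2L$. By Cauchy--Schwarz, $\E\max_\ell\|Z_\ell\|^2\le\cc\,\tau\log2L$. Doob's inequality also gives
\[
\E\max_\ell\Big\|\sum_{l<\ell}\eta_l\Big\|^2\le4\sum_l\E\Tr E_l=4\,\E\Tr C_L\le4\tau .
\]

\smallskip\noindent\textbf{Conclusion.} Apply Lemma~\ref{l:stab} to $Y_\ell=\bar X_{t_\ell}$, with $\mathcal F_\ell$ generated by everything drawn in the first $\ell$ steps. By \eqref{e:euler} and \eqref{e:balance}, the residual is
\[
R_\ell=\sum_{l<\ell}\bar e_l+\sum_{l<\ell}\eta_l-Z_\ell+\sum_{l<\ell}(I-\Pi)\bar\Delta_l-\sum_{l<\ell}(I-\Pi)\Delta_l(\bar X_{t_l}).
\]
The first three terms have been estimated. The last two are martingales, in the filtration of $\sB$ and in $(\mathcal F_\ell)$ respectively. Each has variance at most $T\sup_t\E\|(I-\Pi)S(\bar X_t)\|^2$, and Doob's inequality finishes the proof.
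\end{proof}

\subsection{Regularity in the initial position and proof of Theorem~\ref{t:unif}(i), (ii)}

For $j\ge0$ let $\delta_j=2^{-j}$, and let $\mathcal Q_j$ be the set of half-open dyadic cubes of side $\delta_j$ that contain an initial token. These cubes meet the sphere, so $|\mathcal Q_j|\le\cc\,\delta_j^{-(d-1)}$. Let $\mu_Q$ be the fraction of initial tokens in $Q$.

Let $H_j\subset H$ consist of the configurations $(f(x_0^i))_i$ for which $f:\R^d\to\R^d$ is, on each cube of $\mathcal Q_j$, affine in each coordinate separately. These spaces increase with $j$, contain $\bx_0$, and satisfy $\dim H_j\le\cc\,\delta_j^{-(d-1)}$. The space $H_{j+1}\ominus H_j$ is an orthogonal sum of spaces $V_Q$, $Q\in\mathcal Q_j$, where $V_Q$ is supported on the tokens that start in $Q$ and has dimension at most $\cc$. Let $\Pi^{(j)}$ and $\Pi_Q$ be the projections onto $H_j$ and $V_Q$.

\begin{lemma}\label{l:reg}
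Let $\alpha=1$ for a general Lipschitz activation, or $\alpha=3/2$ for ReLU. For all $j\ge0$ and $t\le T$,
\begin{equation}\label{e:reg1}
\E\|(I-\Pi^{(j)})\bb(\bar X_t)\|^2+\E\|(I-\Pi^{(j)})S(\bar X_t)\|^2\le\cc\,\delta_j^{2\alpha}.
\end{equation}
If $\alpha=1$ or $d\ge3$, then also
\begin{equation}\label{e:reg2}
\Big\|\sum_{Q\in\mathcal Q_j}\big(\delta_j^{d-1}/\mu_Q\big)^{1/2}\,\|\Pi_Q\Sigma(\xi,\bar X_t)\|^2\Big\|_2\le\cc\,\delta_j^{2\alpha}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{a:reg}.

\begin{proof}[Proof of Theorem~\ref{t:unif}(i), (ii)]
For $d=2$, part (ii) is contained in (i), so we may assume that \eqref{e:reg2} holds. Let $J\ge1$ be minimal with $\delta_J\le n^{-1/(d-1)}$. Apply Proposition~\ref{p:buf} with $\Pi=\Pi^{(J)}$, with $\Omega=I$ on $H_0$, and with
\[
\Omega=\delta_j^{-2\alpha}\big(\delta_j^{d-1}/\mu_Q\big)^{1/2}I\quad\text{on }V_Q,\qquad Q\in\mathcal Q_j,\ j<J .
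\]
By \eqref{e:reg2}, $v\le\cc J$. Since the $\mu_Q$ sum to one at each level,
\[
\|\Omega^{-1}\|^2\le\cc+\cc\sum_{j<J}\delta_j^{4\alpha-(d-1)}\le\cc J\max\{1,n^{1-4\alpha/(d-1)}\}.
\]
Together with \eqref{e:reg1}, this gives
\[
\sw(\hat X,\bar X)^2\le\cc\big(L^{-1}+J^{3/2}\log(2L)\,n^{-\min\{1/2,\,2\alpha/(d-1)\}}\big).
\]
We conclude by Lemma~\ref{l:red} and $J\le\cc\log2n$. For $\alpha=1$, the activation entered only through bounds on $|\varphi(0)|$ and $\Lip(\varphi)$.
\end{proof}

\section{Lower bounds}\label{s:low}

\subsection{The lower bound in Theorem~\ref{t:main}}

For $\bx\in(\Sp)^N$ we have $\|S(\bx)\|^2=\kappa(d-1)$. Move each token to the nearest point of a sufficiently fine fixed net. This gives an operator of rank at most $\cc$ within distance $\frac12\|S(\bx)\|$ of $S(\bx)$. Hence $\|S(\bx)\|_{\rm op}\ge1/\cc$.

Let $\zeta_\ell$ be the normalized increment of $\sB$ over $[t_\ell,t_{\ell+1}]$ along a top right singular vector of $S(\bar X_{t_\ell})$. The $\zeta_\ell$ are i.i.d.\ standard Gaussians, and $\|\bar\Delta_\ell\|\ge\cc^{-1}\sqrt h\,|\zeta_\ell|$. The path $X_{\lfloor t/h\rfloor}$ is constant on each step, while $\bar X$ is continuous. Therefore, by \eqref{e:euler},
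\[
4\,\D_{m,L}(\bx_0)\ge\E\max_\ell\|\bar X_{t_{\ell+1}}-\bar X_{t_\ell}\|^2\ge\cc^{-1}h\,\E\max_\ell\zeta_\ell^2-\cc Lh^2 .
\]
This proves the claim when $L$ exceeds a constant $L_0$. For $L\le L_0$, use
\[
\D_{m,L}(\bx_0)\ge\E\|\bar X_t-\bx_0\|^2\ge\tfrac12\kappa(d-1)t-\cc t^2
\]
at a small fixed time $t<T/L_0$.\qed

\subsection{Proof of Theorem~\ref{t:lower}}

The network can be described by about $n\log n$ bits. We show that so few bits cannot describe the fine structure of the limit on a sufficiently large context.

Let $N=\lceil A\,n\log2n\rceil$, where the large constant $A$ is chosen last. Take the initial tokens in the cap $\{x\in\Sp:x_1\ge0.99\}$, at mutual distances at least $\delta=\cc^{-1}N^{-1/(d-1)}$. We treat together ReLU, with $\alpha=3/2$, and
\[
\varphi(z)=z+\epsilon\cos(z/\epsilon),
\]
with $\alpha=1$ and $\epsilon\le1$ a small multiple of $\delta$. In the second case $\kappa\ge1/d$, and the earlier estimates that we use are uniform in $\epsilon$. Fix $j$ with $\dim H_j\le N/4$ and $\delta_j\le\cc\delta$, and put $\Lambda=I-\Pi^{(j)}$.

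\smallskip\noindent\textbf{Rounding the network.} Round each coordinate of $\xi_{\ell,l}$ and $w_{\ell,l}$ to the nearest point of $n^{-1}\mathbb Z\cap[-n,n]$. The rounded $w_{\ell,l}$ are still centered. The residual of the Euler chain built from the rounded parameters is thus a martingale, of variance at most $\cc/n$. By Lemmas~\ref{l:stab} and~\ref{l:red}, for each $t$ there is a random variable $\mathbf z$ with at most $e^R$ values such that
\begin{equation}\label{e:round}
R=\cc\,n\log2n,\qquad\E\|X_{\lfloor t/h\rfloor}-\mathbf z\|^2\le\cc/L .
\end{equation}

\smallskip\noindent\textbf{The noise acts in many directions.} Call a token \emph{good} at time $t$ if it lies in the cap $\{x_1\ge0.9\}$ and is at distance at least $\theta\delta$ from every other token. The first condition fails with probability at most $\cc t$. By \eqref{e:flow} below with $p=-d$, the second fails with probability at most
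\[
\cc\sum_{i'\ne i}\big(\theta\delta/|x_0^i-x_0^{i'}|\big)^d\le\cc\,\theta^d .
\]
For small constants $\theta$ and $t_*$, the expected number of good tokens is thus at least $N/2$ at every $t\le t_*$.

We claim that the matrix $(\mathcal K(y,y'))$, indexed by the positions of the good tokens, satisfies
\begin{equation}\label{e:gram}
(\mathcal K(y,y'))\succeq\cc^{-1}\delta^{2\alpha}I .
\end{equation}
These positions have positive inner products. By separation, $\sum_{y'\ne y}e^{-\omega|y-y'|^2}\le1/4$ whenever $\omega\ge\cc\,\delta^{-2}$.

For ReLU we expand in entrywise powers, as in \cite{nmm}. Let $\mathsf r=1-|y-y'|^2/(2+2d\sigma_U^2)\in[0,1]$ be the correlation of the two pre-activations. Then
\[
\mathcal K(y,y')-\sigma_W^2=\frac{d^{-1}+\sigma_U^2}{2\pi}\Big(\sqrt{1-\mathsf r^2}+\mathsf r(\pi-\arccos\mathsf r)\Big)=\sum_{q\ge0}c_q\mathsf r^q .
\]
The bracket has second derivative $(1-\mathsf r^2)^{-1/2}$. Hence $c_q\ge0$ for all $q$, and $c_q\ge\cc^{-1}q^{-5/2}$ for even $q\ge2$. Each matrix $(\mathsf r^q)$ is positive semidefinite, and by diagonal dominance it is $\succeq\frac12I$ when $q\ge\cc\,\delta^{-2}$. Summing over these $q$ gives \eqref{e:gram}.

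For the second activation, the odd and even parts of $\varphi$ contribute separate positive semidefinite kernels. The even part contributes
\[
\tfrac{\epsilon^2}2\Big(e^{-|y-y'|^2/(2d\epsilon^2)}+e^{-(|y+y'|^2+4d\sigma_U^2)/(2d\epsilon^2)}\Big).
\]
Since $|y+y'|\ge|y-y'|$, diagonal dominance gives \eqref{e:gram} when $\epsilon/\delta$ is a small constant.

Let $\mathbf v\in H$ be supported on the good tokens, with $v^i\perp\bar X_t^i$. By \eqref{e:gram},
\[
\|S(\bar X_t)^\top\mathbf v\|^2=\frac1{N^2}\sum_{i,i'}\mathcal K(\bar X^i_t,\bar X^{i'}_t)\langle v^i,v^{i'}\rangle\ge\frac{\delta^{2\alpha}}{\cc N}\|\mathbf v\|^2 .
\]
Requiring in addition that $\mathbf v\perp H_j$ removes at most $N/4$ dimensions. In expectation, $\Lambda S(\bar X_t)$ therefore has at least $N/4$ singular values above $\cc^{-1}\delta^\alpha N^{-1/2}$. Its nuclear norm satisfies
\begin{equation}\label{e:nuc}
\E\|\Lambda S(\bar X_t)\|_{\rm nuc}\ge\cc^{-1}\delta^\alpha\sqrt N,\qquad t\le t_* .
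\end{equation}

\smallskip\noindent\textbf{A test martingale.} Let $O_t$ be the partial isometry in the polar decomposition of $\Lambda S(\bar X_t)$, and let $\mathcal T=\int_0^{t_*}O_t\,d\sB_t$. Then $\E\|\mathcal T\|^2\le t_*dN$. Recall that $\Lambda\bx_0=0$. It\^o's isometry, \eqref{e:nuc} and \eqref{e:reg1} give
\[
\E\langle\Lambda\bar X_{t_*},\mathcal T\rangle\ge\big(\cc^{-1}t_*-\cc\,t_*^{3/2}\big)\delta^\alpha\sqrt N,\qquad\|\Lambda\bar X_{t_*}\|_2\le\cc\,\delta^\alpha .
\]
Decrease $t_*$ so that the bracket is positive, and fix it.

Consider any coupling. Take $\mathbf z$ from \eqref{e:round} at time $t_*$, and put $\mathsf e=\|\bar X_{t_*}-\mathbf z\|_2$. For a deterministic unit vector $\mathbf u$, the variable $\langle\mathbf u,\mathcal T\rangle$ is the terminal value of a continuous martingale with quadratic variation at most $t_*$, so it is subgaussian. The direction of $\Lambda\mathbf z$ takes at most $e^R$ values. The maximum of $|\langle\mathbf u,\mathcal T\rangle|$ over these values has $L^2$ norm at most $\cc\sqrt R$. Consequently,
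\[
\cc^{-1}\delta^\alpha\sqrt N\le\E\langle\Lambda(\bar X_{t_*}-\mathbf z),\mathcal T\rangle+\E\langle\Lambda\mathbf z,\mathcal T\rangle\le\cc\,\mathsf e\sqrt N+\cc\,(\mathsf e+\delta^\alpha)\sqrt R .
\]
Since $R/N\le\cc/A$, a large choice of $A$ forces $\mathsf e\ge\cc^{-1}\delta^\alpha$. By \eqref{e:round} and the lower bound in Theorem~\ref{t:main},
\[
\delta^{2\alpha}\le\cc\,\big(\D_{m,L}(\bx_0)+1/L\big)\le\cc\,\D_{m,L}(\bx_0).
\]
As $\delta^{2\alpha}\ge\cc^{-1}(n\log2n)^{-2\alpha/(d-1)}$, adding the lower bound in Theorem~\ref{t:main} completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{abmsr} A. Agazzi, G. Bruno, E. Mosig Garc\'ia, S. Saviozzi, M. Romito. Stochastic scaling limits and synchronization by noise in deep transformer models. arXiv:2604.26898.
\bibitem{cmu} M. D. Cattaneo, R. P. Masini, W. G. Underwood. Yurinskii's coupling for martingales. arXiv:2210.00362.
\bibitem{chizat} L. Chizat. The hidden width of deep ResNets: tight error bounds and phase diagram. Preprint, 2025.
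\bibitem{cg} E. Cl\'ement, A. Gloter. An application of the KMT construction to the pathwise weak error in the Euler approximation of one-dimensional diffusion process with linear diffusion coefficient. \emph{Ann. Appl. Probab.} 27 (2017), 2419--2454.
\bibitem{davie} A. M. Davie. KMT theory applied to approximations of SDE. In \emph{Stochastic Analysis and Applications 2014}, Springer, 2014.
\bibitem{dv} J. Dunagan, S. Vempala. Optimal outlier removal in high-dimensional spaces. \emph{J. Comput. System Sci.} 68 (2004).
\bibitem{ems} R. Eldan, D. Mikulincer, T. Schramm. Non-asymptotic approximations of neural networks by Gaussian processes. arXiv:2102.08668.
\bibitem{favaro} S. Favaro, B. Hanin, D. Marinucci, I. Nourdin, G. Peccati. Quantitative CLTs in deep neural networks. arXiv:2307.06092.
\bibitem{fedorov} L. Fedorov, M. E. Sander, R. Elie, P. Marion, M. Lauri\`ere. Clustering in deep stochastic transformers. arXiv:2601.21942.
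\bibitem{frizkifer} P. Friz, Y. Kifer. Almost sure diffusion approximation in averaging via rough paths theory. arXiv:2111.05390.
\bibitem{glpr} B. Geshkovski, C. Letrouit, Y. Polyanskiy, P. Rigollet. A mathematical perspective on transformers. \emph{Bull. Amer. Math. Soc.} 62 (2025).
\bibitem{kifer} Y. Kifer. Strong diffusion approximation in averaging with dynamical systems fast motion. arXiv:2105.01940.
\bibitem{klukowski} A. Klukowski. Rate of convergence of polynomial networks to Gaussian processes. arXiv:2111.03175.
\bibitem{kmt} J. Koml\'os, P. Major, G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975).
\bibitem{koubbi} H. Koubbi, B. Geshkovski, P. Rigollet. Homogenized transformers. arXiv:2604.01978.
\bibitem{lindley} D. V. Lindley. The theory of queues with a single server. \emph{Proc. Cambridge Philos. Soc.} 48 (1952).
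\bibitem{milstein} G. N. Milstein, M. V. Tretyakov. \emph{Stochastic Numerics for Mathematical Physics}. Springer, 2004.
\bibitem{nmm} Q. Nguyen, M. Mondelli, G. Mont\'ufar. Tight bounds on the smallest eigenvalue of the neural tangent kernel for deep ReLU networks. ICML, 2021.
\bibitem{sander} M. E. Sander, P. Ablin, M. Blondel, G. Peyr\'e. Sinkformers: transformers with doubly stochastic attention. AISTATS, 2022.
\bibitem{vaswani} A. Vaswani et al. Attention is all you need. NeurIPS, 2017.
\end{thebibliography}

\appendix

\section{Technical lemmas for Sections~\ref{s:kmt} and~\ref{s:buf}}\label{app}

\subsection{Proof of Lemma~\ref{l:flat}}\label{a:flat}

Let $f_l$ be the columns of $F(\bx)$. For $\mathcal I\subset\{1,\dots,K\}$, let $F_{\mathcal I}$ be the restriction of $F(\bx)$ to these columns, and put $A_{\mathcal I}=n^{-1}I+F_{\mathcal I}F_{\mathcal I}^\top$. Since $\rank F(\bx)\le2dr$ and $\|F(\bx)\|^2\le\cc\lambda$,
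\[
0\le\log\det(nA_{\mathcal I})\le\nu:=2dr\log(2+\cc n\lambda)\lesssim1 .
\]
Start from a set $\mathcal I'$. Delete, one at a time, indices $l$ with $\langle f_l,A_{\mathcal I}^{-1}f_l\rangle>2\nu/|\mathcal I'|$, where $\mathcal I$ is the current set. Each deletion multiplies the determinant by
\[
1-\langle f_l,A_{\mathcal I}^{-1}f_l\rangle<e^{-2\nu/|\mathcal I'|},
\]
so at least half of the indices survive. Begin with all indices, and repeat the procedure on the deleted ones. This partitions $\{1,\dots,K\}$ into at most $1+\log_2K$ classes $\mathcal I$, each satisfying $\langle f_l,A_{\mathcal I}^{-1}f_l\rangle\le2\nu/|\mathcal I|$ for all $l\in\mathcal I$.

For each class, let $\Pi_{\mathcal I}$ be the spectral projection of $F_{\mathcal I}^\top F_{\mathcal I}$ for the interval $(1/n,\infty)$. Then $\Pi_{\mathcal I}\preceq2F_{\mathcal I}^\top A_{\mathcal I}^{-1}F_{\mathcal I}$, and
\[
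(\Pi_{\mathcal I})_{ll}\le4\nu/|\mathcal I|,\qquad\rank\Pi_{\mathcal I}\le2dr,\qquad\|F_{\mathcal I}(I-\Pi_{\mathcal I})\|^2\le2dr/n .
\]
Each column of $\Pi_{\mathcal I}$ has $\ell^1$ norm at most $(|\mathcal I|\,(\Pi_{\mathcal I})_{ll})^{1/2}\le2\sqrt\nu$.

Given $\tau\in(0,1)$, let $\Pi_1$ be the sum of the $\Pi_{\mathcal I}$ over the classes with $|\mathcal I|\ge4\nu/\tau$. Let $\Pi_0$ be the coordinate projection onto the other classes. Then $\rank\Pi_1\lesssim1$ uniformly in $\tau$, while $\rank\Pi_0\lesssim1/\tau$ and $|\Pi_1|_\infty\le\sqrt\tau$. By \eqref{e:khin}, $\|\Pi_1D\Pi_1\|_{4\lambda^2}\lesssim\sqrt\tau$. Choose $\tau$ with $1/\tau\lesssim1$ so that this norm is at most $1/(2e)$. Markov's inequality gives the probability bound. The other claims follow from the estimates on the classes.\qed

\subsection{Proof of Lemma~\ref{l:root}}\label{a:root}

Fix the sign, and write $C=I\pm D$, $A=A_\pm$ and $\Pi^\perp=I-\Pi$. Let $P$ project onto $\Pi^\perp(\ran F(\bx)^\top+\ran F(\by)^\top)$. It does not depend on $D$, and it has rank at most $4dr$. Both choices of $G$ satisfy $G=G\Pi+GP$. By Lemma~\ref{l:flat},
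\begin{equation}\label{e:cols}
|G\Pi|_\infty+|GP|_\infty\lesssim|G|_\infty .
\end{equation}

We use a block Cholesky factorization. Put $\mathsf N=\Pi^\perp C\Pi A^{-1/2}$ and $\mathsf R=\Pi^\perp C\Pi^\perp-\mathsf N\mathsf N^\top$. Since $0\preceq C\preceq2I$, we have
\[
\mathsf NA^{1/2}=\Pi^\perp C\Pi,\qquad\mathsf R\succeq0,\qquad\|\mathsf N\|_{\rm op}\le\sqrt2 .
\]
On $\ker\Pi$, the polar decomposition gives an orthogonal map $O$, which can be chosen measurably, with $P\mathsf R^{1/2}O=(P\mathsf RP)^{1/2}$. Set
\[
\Gamma=A^{1/2}+\mathsf N+\mathsf R^{1/2}O\,\Pi^\perp .
\]
Then $\Gamma\Gamma^\top=C$ and $\Pi\Gamma=A^{1/2}$, and
\[
G(\Gamma-I)=G\Pi(A^{1/2}-\Pi)+GP\mathsf N+GP\big((P\mathsf RP)^{1/2}-P\big).
\]
Using $|\sqrt z-1|\le|z-1|$ and $P\mathsf RP-P=\pm PDP-P\mathsf N\mathsf N^\top P$, we obtain
\[
\|G(\Gamma-I)\|\le\|G\Pi D\Pi\|+\|GPDP\|+(1+\sqrt2)\,\|GP\mathsf N\| .
\]

The matrix $D$ commutes with $\Pi_0$, and $P\Pi_0=0$. Hence $P\mathsf N=\pm PD\Pi_1A^{-1/2}$, and $A$ commutes with $\Pi_1$. Outside the event $\mathcal B=\{\|\Pi_1D\Pi_1\|>\frac12\}$ we have $A\succeq\frac12I$ on $\ran\Pi_1$. Therefore
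\[
\|GP\mathsf N\|\le\sqrt2\,\|GPD\Pi_1\|+\sqrt{2K}\,|G|_\infty\mathbf 1_{\mathcal B}.
\]
Now $\|\mathbf 1_{\mathcal B}\|_{4\lambda}\le e^{-\lambda}\le1/n$ and $K\le2dn$. All the remaining terms are $\lesssim|G|_\infty$ in $L^{4\lambda}$, by \eqref{e:khin} and \eqref{e:cols}.\qed

\subsection{Proof of Lemma~\ref{l:reg}}\label{a:reg}

For $z\in\R^d$, let $\Phi_t(z)$ solve $d\Phi=b(\mu_{\bar X_t},\Phi)\,dt+S(\Phi)\,d\sB$ from $z$, so that $\Phi_t(x_0^i)=\bar X^i_t$. Apply It\^o's formula to $(\epsilon^2+|\Phi_t(z)-\Phi_t(z')|^2)^{p/2}$ and use Gr\"onwall's lemma. For every real $p$ and every $\epsilon>0$, this gives
\begin{equation}\label{e:flow}
\E\big(\epsilon+|\Phi_t(z)-\Phi_t(z')|\big)^p\le\cc_p\,(\epsilon+|z-z'|)^p .
\end{equation}

Fix $j$ and write $\delta=\delta_j$. If $x_0^i\in Q$, let $\pi^i_z\ge0$ be its multilinear interpolation weights at the vertices $z$ of $Q$. They satisfy $\sum_z\pi_z^i=1$ and $\sum_z\pi^i_zz=x_0^i$. Put $y_i=\bar X^i_t$, and define
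\[
\mathcal R_if=f(y_i)-\sum_z\pi^i_zf(\Phi_t(z)),\qquad\rho_i=\delta+\max_z|\Phi_t(z)-y_i|,\qquad\omega_i=\frac1N\Big(\frac{\delta^{d-1}}{\mu_Q}\Big)^{1/2}.
\]
Then $\rho_i\le\cc$, and $\|\rho_i\|_p\le\cc_p\delta$ by \eqref{e:flow}. The sums $\omega_Q=\sum_{x_0^i\in Q}\omega_i$ satisfy $\sum_Q\omega_Q^2=\delta^{d-1}$, and hence $\sum_i\omega_i\le\cc$.

The configuration of interpolated values belongs to $H_j$. It is therefore enough to prove
\begin{equation}\label{e:goal}
\|\mathcal R_ib(\mu_{\bar X_t},\cdot)\|_2+\|\mathcal R_iS\|_2\le\cc\,\delta^\alpha,\qquad
\Big\|\sum_i\omega_i\|\mathcal R_i\Sigma(\xi,\cdot)\|^2\Big\|_2\le\cc\,\delta^{2\alpha}.
\end{equation}
For $\alpha=1$, both follow from $\|\mathcal R_if\|\le\Lip(f)\rho_i$. From now on $\varphi$ is ReLU.

Let $U_i=|\mathcal R_i\,\mathrm{id}|$, and let $\chi_i$ be the indicator of $\{|g(\xi,y_i)|\le\jx\rho_i\}$. If $\chi_i=0$, then $g(\xi,\cdot)$ has constant sign on $B(y_i,\rho_i)$, so $\Sigma(\xi,\cdot)$ has $C^2$ norm at most $\cc\jx$ there. Taylor's formula when $\chi_i=0$, and the Lipschitz bound when $\chi_i=1$, give
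\begin{equation}\label{e:taylor}
\|\mathcal R_i\Sigma(\xi,\cdot)\|\le\cc\jx\,(U_i+\rho_i^2+\rho_i\chi_i),\qquad|\mathcal R_ib|\le\cc\,(U_i+\rho_i^2).
\end{equation}
With $\mathsf k(z)=(\delta+|z|)^{-1}$, we claim that
\begin{equation}\label{e:slab}
\int\jx^4\chi_i\,d\gamma\le\cc\rho_i,\qquad
\int\jx^4\chi_i\chi_{i'}\,d\gamma\le\cc\rho_i\rho_{i'}\big(\mathsf k(y_i-y_{i'})+\mathsf k(y_i+y_{i'})\big).
\end{equation}
Indeed, $\chi_i\le2\jx^2/(1+g(\xi,y_i)^2/\rho_i^2)$, and $\jx^8\gamma\le\cc\gamma'$, where $\gamma'$ is the Gaussian law with twice the covariance of $\gamma$. Under $\gamma'$, the variable $g(\xi,y_i)$ has density at most $\cc$, which gives the first bound. The pair $(g(\xi,y_i),g(\xi,y_{i'}))$ has density at most $\cc/\min_\pm|y_i\pm y_{i'}|$. This gives the second bound when that minimum exceeds $\delta$. Otherwise the second bound follows from the first, because $\rho_{i'}\ge\delta$.

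By \eqref{e:taylor} and \eqref{e:slab}, $|\mathcal R_ib|+\|\mathcal R_iS\|\le\cc\,(U_i+\rho_i^{3/2})$. The process $\mathcal R_i\,\mathrm{id}$ starts at zero and has differential $\mathcal R_ib\,dt+\mathcal R_iS\,d\sB$. BDG and Gr\"onwall's lemma give $\|U_i\|_4\le\cc\,\delta^{3/2}$. This proves the first part of \eqref{e:goal}, and it bounds the contribution of $U_i+\rho_i^2$ to the second.

For the remaining contribution, \eqref{e:slab} gives
\[
\int\Big(\sum_i\omega_i\jx^2\rho_i^2\chi_i\Big)^2d\gamma\le\cc\sum_{i,i'}\omega_i\omega_{i'}\rho_i^3\rho_{i'}^3\big(\mathsf k(y_i-y_{i'})+\mathsf k(y_i+y_{i'})\big).
\]
The kernel $\mathsf k(z)=\int_0^\infty e^{-u\delta}e^{-u|z|}du$ is positive definite. By Cauchy--Schwarz for its quadratic form, the sum involving $y_i+y_{i'}$ is at most the sum involving $y_i-y_{i'}$. By H\"older's inequality and \eqref{e:flow}, the expectation is therefore at most
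\[
\cc\,\delta^6\sum_{Q,Q'}\frac{\omega_Q\omega_{Q'}}{\delta+\mathrm{dist}(Q,Q')}\le\cc\,\delta^6\Big(\sum_Q\omega_Q^2\Big)\max_Q\sum_{Q'}\frac1{\delta+\mathrm{dist}(Q,Q')}.
\]
At most $\cc\,2^{l(d-1)}$ cubes of $\mathcal Q_j$ lie within distance $2^l\delta$ of a given one. For $d\ge3$ the last sum is thus at most $\cc\,\delta^{-(d-1)}$, and the whole expression is at most $\cc\,\delta^6$. This proves \eqref{e:goal}.\qed

\end{document}
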